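\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pred}{\mathrm{pred}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Sharp Reliability Threshold for Stochastic Trust Region Methods via Rollback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study trust region methods whose models and function estimates are accurate with a fixed probability and arbitrary otherwise. Blanchet, Cartis, Menickelly and Scheinberg proved an expected complexity bound of $O(\epsilon^{-2})$ for one such method, STORM, provided that the failure probability is small relative to the Lipschitz constant of the gradient. We show that STORM cannot do without this restriction, and we remove it by allowing the method to undo its own steps. With the same information per iteration, the new method attains $O(\epsilon^{-2})$ whenever an iteration is accurate with probability $p>1/2$. Given an upper bound on the initial function value, its complexity has an exponential tail, and each corrupted iteration adds at most two to the complexity bound. We also give a termination rule, and show that no method can reliably return an approximate stationary point when $p=1/2$. In the second order case we remove the moment assumption on the function estimates, and we improve the dependence on the gradient tolerance from $\epsilon^{-3}$ to the optimal $\epsilon^{-3/2}$.
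\end{abstract}

\section{Introduction}

We consider the problem
\[
\min_{x\in\mathbb{R}^n} f(x),
\]
where $f$ is smooth, bounded below and possibly nonconvex. The function is known only through random local models and random estimates of its values. Conditioned on the past, a model is accurate with probability at least $\alpha$, and the estimates are accurate with probability at least $\beta$. Accuracy is measured relative to the trust region radius. Nothing is assumed about an inaccurate answer, which may be chosen by an adversary.

Chen, Menickelly and Scheinberg \cite{CMS} introduced the STORM algorithm for this setting. Blanchet, Cartis, Menickelly and Scheinberg \cite[Theorem 3.3]{BCMS} proved that it reaches $\|\nabla f(x)\|\le\epsilon$ in $O(\epsilon^{-2})$ expected iterations. Their bound contains the factor $1/(2\alpha\beta-1)$, but their hypotheses are much stronger than $\alpha\beta>1/2$. With their choice of constants they require
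\begin{equation}\label{eq:old}
1-\beta\le \frac{5\cdot10^{-5}\,\eta_2}{\kappa_{eg}+0.064L}.
\end{equation}
Here $L$ is the Lipschitz constant of $\nabla f$, $\kappa_{eg}$ is the accuracy constant of the model gradients, and $\eta_2\le\kappa_{eg}$ is a parameter of STORM. Thus $\beta\ge0.99995$, and the required value tends to one as $L$ grows. Their second order bound of $O(\epsilon^{-3})$ \cite[Theorem 4.2]{BCMS} also needs a bound on the mean error of the estimates, which excludes arbitrary corruption.

To our knowledge, later analyses either keep a problem dependent threshold, as in \cite{Prox}, or restrict the errors in the function values. Exact values are assumed in \cite{CS,GRVZ}. Cao, Berahas and Scheinberg \cite{CBS} obtain exponential tail bounds for subexponential errors, and point out that high probability bounds were not available for the oracles of \cite{BCMS}. Heavy tailed errors are treated in \cite{FLN}. The closest recent work is by Scheinberg and Xie \cite{SX}. They allow the gradient to be corrupted with probability above $1/2$, but the function errors must be bounded or have a finite moment of order at least two. For heavy tailed errors their tail bounds are polynomial. Rates of order $\epsilon^{-3/2}$ are known for subexponential noise, for cubic regularization \cite{SARC} and, up to logarithms, for a regularized trust region method \cite{HST}. Sample complexity is studied in \cite{JSX,DSC}.

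We show that a condition like \eqref{eq:old} is necessary for STORM, which can fail when $1-\beta\ge7\eta_2/L$, even if $\alpha=1$ (Proposition \ref{prop:storm}). One can raise $\beta$ by repeating each estimate. However, a fixed number of repetitions cannot be chosen without knowing $L$, and a growing number spoils the $O(\epsilon^{-2})$ count of evaluations.

Our remedy is to store past iterates on a stack. When a new estimate of $f(x_k)$ is too large to agree with the stored one, the method returns to its previous state. This takes no extra evaluations. For the resulting method we prove the following.
\begin{itemize}
\item The $O(\epsilon^{-2})$ expected complexity bound holds for \emph{all} $\alpha\beta>1/2$. If an upper bound on $f(x_0)$ is available, then $O(\epsilon^{-2}+\log(1/\rho))$ iterations suffice with probability $1-\rho$, and there is a deterministic bound for adversarially timed failures (Theorem \ref{thm:first}).
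\item Any $\alpha>0$ and $\beta>1/2$ can be handled with a number of calls per iteration that depends on $\alpha$ and $\beta$ alone. Irreducible noise is also allowed (Section \ref{sec:examples}).
\item There is a termination rule with a guarantee on the returned point, a question left open in \cite{BCMS}. For this task the threshold $1/2$ is optimal over all algorithms (Theorem \ref{thm:stop} and Proposition \ref{prop:half}).
\item Under the same threshold and with no moment assumption, a point with $\|\nabla f\|\le\epsilon_g$ and $\lambda_{\min}(\nabla^2f)\ge-\epsilon_H$ is generated in $O(\epsilon_g^{-3/2}+\epsilon_H^{-3})$ expected iterations (Theorem \ref{thm:second}).
\end{itemize}
The orders $\epsilon^{-2}$ and $\epsilon_g^{-3/2}$ are the best possible dimension-free rates even with exact information \cite{CDHS}.

Correcting errors by walking backwards is an idea from noisy binary search \cite{FRPU} and interactive coding \cite{Sch}, and Lemma \ref{lem:score} uses the bookkeeping of that literature. An extra difficulty here is that accurate estimates are inexact, so a wrong step need not be detectable. We resolve this with a computable potential that decreases along the stack whether or not the estimates are accurate.

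Section \ref{sec:stack} analyzes a generic stack process. Sections \ref{sec:first} and \ref{sec:second} apply the analysis to the first and second order methods. Two proofs are deferred to the Appendix.

\paragraph{Notation}
Norms are Euclidean or spectral, and $I(A)$ is the indicator of $A$. We keep the names $\kappa_{eg}$, $\kappa_{eh}$, $\kappa_{bhm}$, $\kappa_{fcd}$ and $\kappa_{scd}$ from \cite{BCMS}, and cite that paper by its arXiv numbering. Throughout, $\mu=2p-1$.

\section{A Stack Process with Rollback}\label{sec:stack}

Let $\{\mathcal F_k\}$ be a filtration, where $\mathcal F_k$ describes the past before iteration $k$. Each iteration has an $\mathcal F_{k+1}$-measurable label $W_k\in\{-1,1\}$. It is \emph{good} if $W_k=1$ and \emph{bad} otherwise. Put
\[
S_k=\sum_{i<k}W_i,\qquad Z_k=\max_{i\le k}(S_i-S_k),\qquad B=\sup_{k\ge0}(-S_k).
\]

\begin{definition}
Fix $\gamma>1$ and $\delta_0>0$. A \emph{record} $R$ has a potential $\Phi(R)\in(-\infty,\infty]$ and a radius $\Delta(R)\in\{\delta_0\gamma^j:j\in\mathbb Z\}$. A \emph{stack process} is an adapted sequence of stacks of records. It starts from a single record of radius $\delta_0$, the root, which is never removed. Each iteration pushes a new record, removes the top record, or leaves the stack unchanged. The parent of a record is the one directly below it. A record other than the root is good or bad according to the iteration that pushed it. The radius of the top record before iteration $k$ is denoted by $\Delta_k$.
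\end{definition}

\begin{assumption}\label{ass:stack}
There are a constant $\Theta>0$, a nondecreasing function $h:(0,\infty)\to(0,\infty)$ and a random variable $\bar\Phi\ge0$ such that the following hold on every sample path.
\begin{itemize}
\item[(i)] If $R$ has parent $R'$, then $\Phi(R)\le\Phi(R')-\Theta h(\Delta(R'))$ and $\Delta(R)\ge\Delta(R')/\gamma$.
\item[(ii)] A good iteration either pushes a record or removes a bad record.
\item[(iii)] Every good record satisfies $0\le\Phi(R)\le\bar\Phi$.
\end{itemize}
\end{assumption}

Fix a threshold $\bar\delta=\delta_0\gamma^{-j}$ with $j\ge0$ an integer. Call iteration $k$ a \emph{hit} if it is good and pushes a record of radius less than $\min\{\gamma\Delta_k,\bar\delta\}$. In our applications every hit produces an approximate stationary point. Let $Y_k$ be the number of hits among iterations $0,\dots,k-1$, and let
\[
T=\inf\{k:Y_k\ge1\},\qquad N=1+\frac{\bar\Phi}{\Theta h(\bar\delta)}.
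\]
Then $T$ is a stopping time. To bound it we follow the \emph{score} $\sigma_k$, the number of good records minus the number of bad records on the stack before iteration $k$.

\begin{lemma}\label{lem:score}
Under Assumption \ref{ass:stack}(ii), $\sigma_k-\sigma_i\ge S_k-S_i$ for all $i\le k$. In particular, $\sigma_k\ge S_k$.
\end{lemma}
\begin{proof}
A good iteration adds a good record or removes a bad one, so it raises the score by one. A bad iteration lowers the score by at most one.
\end{proof}

The next lemma bounds the score from above. It applies the familiar count of large and small radii \cite{CS,GRVZ,DSC} along the stack instead of along time.

\begin{lemma}\label{lem:count}
Under Assumption \ref{ass:stack}, $S_k\le N+2Y_k$ for all $k$, and $\Delta_k\ge\bar\delta\gamma^{-Z_k}$ for all $k<T$.
\end{lemma}
\begin{proof}
Let $j(R)=\max\{0,\log_\gamma(\bar\delta/\Delta(R))\}$, which is an integer and is zero at the root. Let $w(R)=1$ for a good record and $w(R)=-1$ for a bad one. If $R$ has parent $R'$, then $j(R)\le j(R')+1$. If $R$ is good and was not pushed by a hit, then
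\begin{equation}\label{eq:j}
j(R)\le\max\{j(R')-1,0\}.
\end{equation}
Hence, in all cases,
\[
w(R)\le j(R')-j(R)+I\big(R\text{ is good and }\Delta(R')\ge\bar\delta\big)+2I\big(R\text{ was pushed by a hit}\big).
\]
Sum over the records above the root before iteration $k$. The terms in $j$ telescope to a nonpositive number. The records counted by the first indicator have potentials in $[0,\bar\Phi]$, and by (i) any two of these potentials differ by at least $\Theta h(\bar\delta)$. So there are at most $N$ such records. This gives $S_k\le\sigma_k\le N+2Y_k$.

Now let $k<T$, so that no record on the stack comes from a hit. Let $R^*$ be the highest record with $j(R^*)=0$, and let $i\le k$ be the first time at which it was on top. Every record $R$ above $R^*$ has $j(R)\ge1$. It therefore satisfies $w(R)\le j(R')-j(R)$, by \eqref{eq:j} if it is good and by $j(R)\le j(R')+1$ if it is bad. Summing over these records shows that the value of $j$ at the top is at most $\sigma_i-\sigma_k\le S_i-S_k\le Z_k$.
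\end{proof}

So far no probability has been used. Suppose now that
\begin{equation}\label{eq:p}
P(W_k=1\mid\mathcal F_k)\ge p>\tfrac12\qquad\text{for all }k.
\end{equation}
The Azuma--Hoeffding inequality then gives
\begin{equation}\label{eq:azuma}
P(S_k\le\mu k-t)\le e^{-t^2/(2k)}\qquad(t\ge0,\ k\ge1).
\end{equation}

\begin{lemma}\label{lem:B}
Under \eqref{eq:p}, $\E[B^2]\le(1-p)/\mu^2$.
\end{lemma}
\begin{proof}
If $p=1$, then $B=0$ almost surely. Otherwise let $\theta=(1-p)/p$. The process $\theta^{S_k}$ is a nonnegative supermartingale, so $P(B\ge b)\le\theta^b$ for integers $b\ge1$. Thus $\E[B^2]\le\sum_{b\ge1}(2b-1)\theta^b=\theta(1+\theta)/(1-\theta)^2=(1-p)/\mu^2$.
\end{proof}

\begin{theorem}\label{thm:stack}
Let Assumption \ref{ass:stack} and \eqref{eq:p} hold.
\begin{itemize}
\item[(a)] $\E[T]\le(\E[N]+1)/\mu$.
\item[(b)] If $N$ is deterministic, then $P(T>k)\le\exp\big(-(\mu k-N)^2/(2k)\big)$ for all $k\ge N/\mu$.
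\item[(c)] If $r>0$ and $(1-p)\gamma^r<p$, then
\[
\E\Big[\sum_{k<T}\Delta_k^{-r}\Big]\le\frac{p}{p-(1-p)\gamma^r}\,\bar\delta^{-r}\,\E[T].
\]
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:count}, $S_k\le N$ for $k<T$. With \eqref{eq:azuma} this proves (b). It also gives $S_{T\wedge k}\le N+1$, so
\[
\mu\,\E[T\wedge k]\le\sum_{i<k}\E[W_iI(T>i)]=\E[S_{T\wedge k}]\le\E[N]+1.
\]
Monotone convergence yields (a).

For (c), let $a=\gamma^r$ and $V_k=a^{Z_k}$. We have $Z_{k+1}=\max\{Z_k-W_k,0\}$. Considering $Z_k\ge1$ and $Z_k=0$ separately gives
\[
\E[V_{k+1}-V_k\mid\mathcal F_k]\le(1-a^{-1})\big[p-(p-(1-p)a)V_k\big].
\]
Sum over $k<T\wedge m$, take expectations and use $V_{T\wedge m}\ge1=V_0$. The result is
\[
(p-(1-p)a)\,\E\Big[\sum_{k<T\wedge m}V_k\Big]\le p\,\E[T].
\]
Let $m\to\infty$ and use $\Delta_k^{-r}\le\bar\delta^{-r}V_k$ from Lemma \ref{lem:count}.
\end{proof}

For methods without rollback, the radius is compared with a reflected random walk in \cite{BCMS,JSX}, and a condition like the one in (c) is used in \cite{DSC}.

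\section{The first order algorithm}\label{sec:first}

Algorithm \ref{alg} is stated with an exponent $q$, which equals $2$ in this section and $3$ in the next. Its records are triples $(x,\delta,u)$, where $u$ is a claimed upper bound on $f(x)$. The choice $u_0=\infty$ is always allowed. With $\nu=1$ an iteration uses one model and two estimates, exactly as STORM does. Larger $\nu$ is needed only in Section \ref{sec:examples}.

\begin{algorithm}[ht]
\caption{{\sc Stochastic trust region method with rollback}}\label{alg}
\begin{enumerate}
\item (Initialization) Choose $\gamma>1$, $\eta_1\in[0,1)$, $\epsilon_F\ge0$, $\eta>2(1+\gamma^q)\epsilon_F$ and an integer $\nu\ge1$. Choose $x_0$, $u_0\in[f(x_0),\infty]$, $\delta_0>0$ and $\delta_{\max}=\gamma^{j_{\max}}\delta_0$ with an integer $j_{\max}\ge0$. The root is $(x_0,\delta_0,u_0)$. Repeat Steps 2--6 for $k=0,1,\dots$
\item (Models and steps) Let $(x_k,\delta_k,u_k)$ be the top record. Draw $\nu$ models, each given by a vector $g$ and a symmetric matrix $H$. For each, compute a step $s$ with $\|s\|\le\delta_k$ and its predicted decrease $\pred=-g^\top s-\frac12s^\top Hs$.
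\item (Estimates) Draw an estimate $f^0_k$ of $f(x_k)$ and, for each step $s$, an estimate $f^s_k$ of $f(x_k+s)$.
\item (Rollback) If $f_k^0-\epsilon_F\delta_k^q>u_k$, remove the top record unless it is the root, and end the iteration.
\item (Successful iteration) Otherwise, if some step satisfies $f_k^0-f_k^s\ge\max\{\eta_1\pred,\eta\delta_k^q\}$, choose one and push $(x_k+s,\ \min\{\gamma\delta_k,\delta_{\max}\},\ f_k^s+\epsilon_F\delta_k^q)$.
\item (Unsuccessful iteration) If no step satisfies this test, push $(x_k,\ \delta_k/\gamma,\ f_k^0+\epsilon_F\delta_k^q)$.
\end{enumerate}
\end{algorithm}

Besides Step 4, the only change from STORM is that the sufficient decrease $\eta\delta_k^q$ replaces the test $\|g\|\ge\eta_2\delta_k$. Tests of this kind are standard; see \cite{RVZ}. In this section each step must achieve a fraction $\kappa_{fcd}\in(0,1]$ of the Cauchy decrease:
\begin{equation}\label{eq:cauchy}
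\pred\ge\frac{\kappa_{fcd}}2\|g\|\min\Big\{\frac{\|g\|}{\|H\|},\delta_k\Big\},
\end{equation}
where the quotient is $\infty$ if $H=0$.

\begin{assumption}\label{ass:f}
On $\mathbb R^n$, $f\ge0$ and $\nabla f$ is $L$-Lipschitz continuous, with $L>0$.
\end{assumption}

\subsection{Assumptions on the first order algorithm}

\begin{definition}\label{def:good}
A model at iteration $k$ is \emph{accurate} if $\|g-\nabla f(x_k)\|\le\kappa_{eg}\delta_k$ and $\|H\|\le\kappa_{bhm}$. An estimate is \emph{accurate} if its absolute error is at most $\epsilon_F\delta_k^q$. The iteration is \emph{good} if at least one of its models and all of its estimates are accurate.
\end{definition}

\begin{assumption}\label{ass:p}
Conditioned on the past, each iteration is good with probability at least $p>1/2$.
\end{assumption}

\begin{remark}
For $\nu=1$, the $\alpha$-probabilistically fully linear models with bounded Hessians and the $\beta$-probabilistically accurate estimates of \cite[Assumption 3.2]{BCMS} satisfy Assumption \ref{ass:p} with $p=\alpha\beta$ whenever $\alpha\beta>1/2$. The algorithm uses $\epsilon_F$, but none of $p$, $L$, $\kappa_{eg}$, $\kappa_{bhm}$ or $\epsilon$.
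\end{remark}

\subsection{Useful preliminary results}

For $q\in\{2,3\}$ define
\begin{equation}\label{eq:Phi}
\Phi(x,\delta,u)=u+K\delta^q,\qquad K=\frac{\gamma^q\eta}{\gamma^{2q}-1},\qquad \Theta=\frac{\eta}{1+\gamma^q}-2\epsilon_F>0.
\end{equation}
This has the form of the potential in \cite{CMS,BCMS}, with the claimed bound $u$ in place of $f(x)$. As a result, its decrease does not depend on accuracy.

\begin{lemma}\label{lem:dec}
{\em [Any push $\Rightarrow$ decrease in $\Phi$]} If iteration $k$ pushes $R$, then $\Phi(R)\le\Phi(x_k,\delta_k,u_k)-\Theta\delta_k^q$.
\end{lemma}
\begin{proof}
We may assume $u_k<\infty$. Since Step 4 did not end the iteration, $f_k^0\le u_k+\epsilon_F\delta_k^q$. In Step 6 the potential changes by at most $(2\epsilon_F-K(1-\gamma^{-q}))\delta_k^q$. In Step 5 it changes by at most $(2\epsilon_F-\eta+K(\gamma^q-1))\delta_k^q$. Both quantities equal $-\Theta\delta_k^q$.
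\end{proof}

\begin{lemma}\label{lem:valid}
{\em [Good estimates $\Rightarrow$ valid bound]} The root and all good records satisfy $f(x)\le u$. A good iteration that starts from such a record pushes a new record.
\end{lemma}
\begin{proof}
The root satisfies the bound by the choice of $u_0$. In a good record, $u$ is an accurate estimate of $f(x)$ plus its error bound. Finally, if iteration $k$ is good and $f(x_k)\le u_k$, then $f_k^0-\epsilon_F\delta_k^q\le f(x_k)\le u_k$.
\end{proof}

For $q=2$ let
\begin{equation}\label{eq:C}
\kappa_m=\kappa_{eg}+\frac{L+\kappa_{bhm}}2,\qquad C=\frac{\kappa_m+2\epsilon_F+\eta}{1-\eta_1},\qquad \zeta\ge\kappa_{eg}+\kappa_{bhm}+\frac{2C}{\kappa_{fcd}}.
\end{equation}

\begin{lemma}\label{lem:small}
{\em [Good and unsuccessful $\Rightarrow$ small gradient]} Let $q=2$, let Assumption \ref{ass:f} hold, and let iteration $k$ be good. If it is unsuccessful, then $\|\nabla f(x_k)\|<\zeta\delta_k$. In any case, $d_k=\max_s(f_k^0-f_k^s)$ satisfies
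\begin{equation}\label{eq:d}
\frac{\kappa_{fcd}}2\big(\|\nabla f(x_k)\|-\zeta\delta_k\big)\delta_k\le d_k\le\big(\|\nabla f(x_k)\|+\zeta\delta_k\big)\delta_k.
\end{equation}
\end{lemma}
\begin{proof}
Take an accurate model and its step $s$. Taylor's theorem gives $|f(x_k)-f(x_k+s)-\pred|\le\kappa_m\delta_k^q$, and so
\begin{equation}\label{eq:ared}
f_k^0-f_k^s\ge\pred-(\kappa_m+2\epsilon_F)\delta_k^q.
\end{equation}
If $\pred\ge C\delta_k^q$, the right side is at least $\eta_1\pred+\eta\delta_k^q$, and the step passes the test in Step 5. An unsuccessful iteration therefore has
\begin{equation}\label{eq:pred}
\pred<C\delta_k^q.
\end{equation}
On the other hand, \eqref{eq:cauchy} implies
\[
\pred\ge\frac{\kappa_{fcd}}2(\|g\|-\kappa_{bhm}\delta_k)\delta_k\ge\frac{\kappa_{fcd}}2\big(\|\nabla f(x_k)\|-\zeta\delta_k\big)\delta_k+C\delta_k^2.
\]
With \eqref{eq:pred} this proves the first claim, and with \eqref{eq:ared} it proves the lower bound in \eqref{eq:d}. For the upper bound, every step satisfies $f_k^0-f_k^s\le\|\nabla f(x_k)\|\delta_k+(L/2+2\epsilon_F)\delta_k^2$, and $L/2+2\epsilon_F\le\zeta$.
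\end{proof}

\subsection{Defining and analyzing the stack process}

\begin{lemma}\label{lem:verify}
Let Assumption \ref{ass:f} hold and let $q\in\{2,3\}$. With the potential \eqref{eq:Phi} and $h(\delta)=\delta^q$, the stack of Algorithm \ref{alg} satisfies Assumption \ref{ass:stack} with
\[
\bar\Phi=\begin{cases}u_0+K\delta_0^q,&u_0<\infty,\\ 2f(x_0)+L\delta_{\max}^2B^2+(K+2\epsilon_F)\delta_{\max}^q,&u_0=\infty.\end{cases}
\]
The hits are exactly the good unsuccessful iterations with $\delta_k\le\bar\delta$.
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{lem:dec} and the radius updates. The updates also give the description of the hits, since $\bar\delta\le\delta_{\max}$ and all radii are of the form $\bar\delta\gamma^j$. Lemma \ref{lem:valid} gives (ii) and, as $f\ge0$, the lower bound in (iii). For $u_0<\infty$ the upper bound follows from (i).

Let $u_0=\infty$. By (i) it suffices to bound the potential of the lowest good record $R$ on any stack. Suppose that $R$ was pushed at iteration $i$, when the stack consisted of the root and $b$ bad records. Lemma \ref{lem:score} gives $-b=\sigma_i\ge S_i\ge-B$, and hence $\|x_i-x_0\|\le B\delta_{\max}$. Assumption \ref{ass:f} implies $\|\nabla f(x_0)\|^2\le2Lf(x_0)$, so
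\[
f(x_i)\le f(x_0)+\frac{\|\nabla f(x_0)\|^2}{2L}+L\|x_i-x_0\|^2\le2f(x_0)+L\delta_{\max}^2B^2.
\]
The bound stored in $R$ is at most $f_i^0+\epsilon_F\delta_i^q\le f(x_i)+2\epsilon_F\delta_{\max}^q$, and its radius is at most $\delta_{\max}$.
\end{proof}

Under Assumption \ref{ass:p}, Lemma \ref{lem:B} now gives $\E[\bar\Phi]\le\Phi_0$, where
\begin{equation}\label{eq:Phi0}
\Phi_0=\begin{cases}u_0+K\delta_0^q,&u_0<\infty,\\ 2f(x_0)+(1-p)\mu^{-2}L\delta_{\max}^2+(K+2\epsilon_F)\delta_{\max}^q,&u_0=\infty.\end{cases}
\end{equation}

\subsection{Complexity result for the first order algorithm}

\begin{theorem}\label{thm:first}
Consider Algorithm \ref{alg} with $q=2$ and steps satisfying \eqref{eq:cauchy}, and let Assumption \ref{ass:f} hold. For $0<\epsilon\le\zeta\delta_0$ put
\[
T_\epsilon=\inf\{k:\|\nabla f(x_k)\|\le\epsilon\},\qquad N_\epsilon=1+\frac{\gamma^2\zeta^2\Phi_0}{\Theta\epsilon^2}.
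\]
\begin{itemize}
\item[(a)] Under Assumption \ref{ass:p},
\[
\E[T_\epsilon]\le\frac{N_\epsilon+1}{2p-1}.
\]
\item[(b)] If also $u_0<\infty$, then $P(T_\epsilon\ge k)\le\exp\big(-(\mu k-N_\epsilon)^2/(2k)\big)$ for all $k\ge N_\epsilon/\mu$. In particular, this probability is at most $\rho$ once $k\ge\max\{2N_\epsilon/\mu,\ 8\mu^{-2}\log(1/\rho)\}$.
\item[(c)] If $u_0<\infty$, then $T_\epsilon\le N_\epsilon+2b$ on every run with at most $b$ bad iterations before $T_\epsilon$. No probabilistic assumption is needed for this.
\end{itemize}
\end{theorem}
\begin{proof}
Choose the threshold so that $\epsilon/(\gamma\zeta)<\bar\delta\le\epsilon/\zeta$. By Lemmas \ref{lem:small} and \ref{lem:verify}, every hit $k$ has $\|\nabla f(x_k)\|\le\epsilon$. Thus every integer $k\le T_\epsilon$ satisfies $k<T$. We have $N\le N_\epsilon$ if $u_0<\infty$, and $\E[N]\le N_\epsilon$ under Assumption \ref{ass:p}. Theorem \ref{thm:stack} gives (a) and (b). For (c), Lemma \ref{lem:count} gives $k-2b\le S_k\le N_\epsilon$ for every $k\le T_\epsilon$.
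\end{proof}

\paragraph{Choosing constants}
For $\gamma=2$ and $\eta=20\epsilon_F>0$ we get $\Theta=\eta/10$ and $K=4\eta/15$. If $\eta$, $\kappa_{eg}$ and $\kappa_{bhm}$ are of order $L$, then $N_\epsilon=O(1+L\Phi_0/\epsilon^2)$, as for gradient descent.

If no finite $u_0$ is known, take the median of an odd number $t\ge2\mu^{-2}\log(1/\rho)$ of estimates at $(x_0,\delta_0)$, each accurate with conditional probability at least $p$, and add $\epsilon_F\delta_0^q$. By \eqref{eq:azuma} the result lies in $[f(x_0),f(x_0)+2\epsilon_F\delta_0^q]$ with probability at least $1-\rho$. So the bound $O(\epsilon^{-2}+\log(1/\rho))$ holds with probability $1-2\rho$ without prior knowledge of $f(x_0)$.

\subsection{Examples of models and estimates satisfying Assumption \ref{ass:p}}\label{sec:examples}

\paragraph{Mostly wrong models.}
Suppose that, conditioned on all earlier calls, each model is accurate with probability at least $\alpha>0$ and each single estimate with probability at least $\beta>1/2$. Take $\nu=\lceil3/\alpha\rceil$. Replace each estimate by the median of an odd number $t\ge2(2\beta-1)^{-2}\log(20(\nu+1))$ of calls. All $\nu$ models are inaccurate with probability at most $e^{-3}<1/20$. By \eqref{eq:azuma}, some median is inaccurate with probability at most $1/20$. So Assumption \ref{ass:p} holds with $p=0.9$, at a cost of $O(\alpha^{-1}(2\beta-1)^{-2}\log(2/\alpha))$ calls per iteration. This cost does not depend on $f$ or $\epsilon$.

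\paragraph{Irreducible noise.}
Suppose that Assumption \ref{ass:p} can be met only at radii $\delta_k\ge\delta_{\min}$, where $\delta_{\min}=\delta_0\gamma^{-j}$ for an integer $j\ge0$. Modify Step 6 so that it leaves the stack unchanged when $\delta_k=\delta_{\min}$. Then Theorem \ref{thm:first} still holds for $\zeta\delta_{\min}\le\epsilon\le\zeta\delta_0$.

Indeed, Assumption \ref{ass:stack} allows a bad iteration to leave the stack unchanged. A good unsuccessful iteration at radius $\delta_{\min}\le\bar\delta$ would be a hit under the original Step 6. For the analysis, let the first hit push its record as usual, and continue from there with the original algorithm and exact information. This does not change $T_\epsilon$, and the proof of Theorem \ref{thm:first} applies to the resulting process.

For example, let the function and gradient errors be at most $e_f>0$ and $e_g$ with conditional probability $p$, and arbitrary otherwise. Take $H=0$, $\delta_{\min}$ of order $\sqrt{e_f}$, $\epsilon_F=e_f/\delta_{\min}^2$ and $\kappa_{eg}=e_g/\delta_{\min}$. The attainable accuracy is $\zeta\delta_{\min}=O(\sqrt{e_f}+e_g)$, whatever the size of the corruptions. By Markov's inequality and the previous example, a bound on the mean absolute function error and any positive probability of an accurate gradient are enough. So Theorem \ref{thm:first}(b) gives an exponential tail for the heavy tailed trust region oracles of \cite{SX}.

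\paragraph{Sample averages.}
Suppose that independent unbiased samples of $f$ and $\nabla f$ have variances at most $v_f$ and $v_g$. By Chebyshev's inequality, $O(1+v_g\delta_k^{-2}+v_f\delta_k^{-4})$ samples give $p=0.9$ for fixed positive $\epsilon_F$ and $\kappa_{eg}$. For any fixed $\gamma$ with $\gamma^4<9$, Theorem \ref{thm:stack}(c) bounds the expected total number of samples by $O(\epsilon^{-2}+v_g\epsilon^{-4}+v_f\epsilon^{-6})$. Thus rollback preserves the sample complexity exponents known for STORM \cite{JSX}.

\subsection{Termination and sharpness}

A bound on $T_\epsilon$ does not say which iterate has a small gradient. We identify one by testing randomly chosen iterates, in the spirit of the two-phase method of Ghadimi and Lan \cite{GL}. Here $p$ and some $\zeta$ satisfying \eqref{eq:C} must be known.

Fix $0<\epsilon\le\zeta\delta_0$ and $\rho\in(0,1)$, and put $\epsilon'=\kappa_{fcd}\epsilon/5$ and $\delta'=\epsilon'/\zeta$. A \emph{probe} at $x$ performs Steps 2 and 3 at $(x,\delta')$ without changing the stack. It \emph{passes} if $\max_s(f^0-f^s)\le2\epsilon'\delta'$. For $t=1,2,\dots$, after $t^2$ iterations, choose $i$ uniformly from $\{0,\dots,t^2-1\}$ and run $\lceil2\mu^{-2}\log(2t^2/\rho)\rceil$ probes at $x_i$. Stop and return $x_i$ if more than half of them pass.

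\begin{theorem}\label{thm:stop}
Let the hypotheses of Theorem \ref{thm:first}(a) hold, with Assumption \ref{ass:p} applying to probes as well. The rule above stops after an expected number $O(\epsilon^{-2}+\log^2(1/\rho))$ of iterations and probes. With probability at least $1-\rho$ the returned point satisfies $\|\nabla f\|\le\epsilon$.
\end{theorem}

The proof is in the Appendix. The condition $p>1/2$ in this theorem cannot be weakened.

\begin{proposition}\label{prop:half}
Let $\epsilon<1$. If $p=1/2$, or if $\alpha=\beta=1/2$ for single calls, then no algorithm can return a point with $\|\nabla f\|\le\epsilon$ with probability greater than $1/2$ on every instance.
\end{proposition}
\begin{proof}
Let $f_\pm(x)=\frac12(x\mp1)^2$. The oracle tosses a fair coin for each iteration or probe (in the second case, for each call) and answers exactly for $f_+$ or for $f_-$. The same oracle is admissible for both functions, so the output has the same law for both. But the sets $\{|f_+'|\le\epsilon\}$ and $\{|f_-'|\le\epsilon\}$ are disjoint.
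\end{proof}

Finally, Theorem \ref{thm:first} is false for STORM itself. Recall that STORM accepts a step when $f_k^0-f_k^s\ge\eta_1\pred$ and $\|g\|\ge\eta_2\delta_k$. It updates the radius as in Steps 5 and 6, and it never rolls back.

\begin{proposition}\label{prop:storm}
Fix any parameters of STORM and any $\beta,\rho\in(0,1)$. There are a function on $\mathbb R^2$ satisfying Assumption \ref{ass:f} with $L=7\eta_2/(1-\beta)$, a starting point, models that are always fully linear, and estimates that are exact with conditional probability at least $\beta$, such that with probability at least $1-\rho$ all iterates of STORM satisfy $\|\nabla f(x_k)\|=\eta_2\delta_{\max}$.
\end{proposition}

The construction is in the Appendix.

\section{The second order algorithm}\label{sec:second}

We now run Algorithm \ref{alg} with $q=3$ and one of two step rules.
\begin{itemize}
\item[(A)] As in \cite{BCMS}, for some $\kappa_{scd}\in(0,1]$ each step satisfies
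\[
\pred\ge\frac{\kappa_{scd}}2\max\Big\{\|g\|\min\Big\{\frac{\|g\|}{\|H\|},\delta_k\Big\},\ -\lambda_{\min}(H)\delta_k^2\Big\}.
\]
\item[(B)] Each step is a global minimizer of its model over $\|s\|\le\delta_k$.
\end{itemize}
We call $x$ \emph{$(\epsilon_g,\epsilon_H)$-stationary} if $\|\nabla f(x)\|\le\epsilon_g$ and $\lambda_{\min}(\nabla^2f(x))\ge-\epsilon_H$.

\subsection{Assumptions on the second order algorithm}

\begin{assumption}\label{ass:f2}
Assumption \ref{ass:f} holds, and $f$ has an $L_H$-Lipschitz continuous Hessian.
\end{assumption}

In this section a model is \emph{accurate} if
\[
\|g-\nabla f(x_k)\|\le\kappa_{eg}\delta_k^2\qquad\text{and}\qquad\|H-\nabla^2f(x_k)\|\le\kappa_{eh}\delta_k.
\]
Fully quadratic models have this property. Definition \ref{def:good} and Assumption \ref{ass:p} are read with this notion and with $q=3$. We do not need the bound on the expected estimation error in \cite[Assumption 4.3]{BCMS}. There it prevents a wrong step from raising $f$ by order $\delta_k^2$ on average while correct steps gain only order $\delta_k^3$. In Lemma \ref{lem:score} the size of such an increase plays no role.

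\subsection{A preliminary result for the second order analysis}

Let $\kappa_m=\kappa_{eg}+\kappa_{eh}/2+L_H/6$, define $C$ from it as in \eqref{eq:C}, and put $C'=2C/\kappa_{scd}$ and $\kappa_{bhm}=L+\kappa_{eh}\delta_{\max}$. Define
\[
\zeta_A=\max\big\{C'+\kappa_{eh},\ \sqrt{C'\kappa_{bhm}}+(C'+\kappa_{eg})\sqrt{\delta_{\max}}\big\},\qquad \zeta_B=2C+\kappa_{eg}+\kappa_{eh}+L_H.
\]

\begin{lemma}\label{lem:second}
{\em [Good and unsuccessful $\Rightarrow$ near second order stationarity]} Let Assumption \ref{ass:f2} hold, let iteration $k$ be good and unsuccessful, and let $s$ be the step of an accurate model. Under rule (A), $x_k$ is $(\zeta_A\delta_k^{3/2},\zeta_A\delta_k)$-stationary. Under rule (B), $x_k+s$ is $(\zeta_B\delta_k^2,\zeta_B\delta_k)$-stationary.
\end{lemma}
\begin{proof}
Taylor's theorem gives $|f(x_k)-f(x_k+s)-\pred|\le\kappa_m\delta_k^3$. So \eqref{eq:ared} and \eqref{eq:pred} hold with $q=3$, that is, $\pred<C\delta_k^3$.

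Under (A), since $\|H\|\le\kappa_{bhm}$, it follows that
\[
-\lambda_{\min}(H)\le C'\delta_k\qquad\text{and}\qquad\|g\|\le\max\big\{\sqrt{C'\kappa_{bhm}}\,\delta_k^{3/2},\ C'\delta_k^2\big\}.
\]
Adding the model errors and using $\delta_k\le\delta_{\max}$ proves the claim.

Under (B) there is a multiplier $\lambda\ge0$ with $(H+\lambda I)s=-g$, $H+\lambda I\succeq0$ and $\lambda(\delta_k-\|s\|)=0$ \cite[Corollary 7.2.2]{CGT}. Hence
\[
\pred=\tfrac12s^\top(H+\lambda I)s+\tfrac12\lambda\|s\|^2\ge\tfrac12\lambda\delta_k^2,
\]
and so $\lambda<2C\delta_k$. Since $\|g+Hs\|\le\lambda\delta_k$, we obtain
\begin{align*}
\|\nabla f(x_k+s)\|&\le\lambda\delta_k+(\kappa_{eg}+\kappa_{eh}+L_H/2)\delta_k^2\le\zeta_B\delta_k^2,\\
-\lambda_{\min}(\nabla^2f(x_k+s))&\le\lambda+(\kappa_{eh}+L_H)\delta_k\le\zeta_B\delta_k.\qedhere
\end{align*}
\end{proof}

Bounding the gradient at the trial point through the multiplier is a known device for deterministic trust region methods \cite{CRS,LY}.

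\subsection{Complexity result for the second order algorithm}

\begin{theorem}\label{thm:second}
Consider Algorithm \ref{alg} with $q=3$, let Assumption \ref{ass:f2} hold, and let $\epsilon_g,\epsilon_H>0$.
\begin{itemize}
\item Under rule (A), let $T_\epsilon$ be the first $k$ for which $x_k$ is $(\epsilon_g,\epsilon_H)$-stationary, and let $\delta_\epsilon=\min\{\delta_0,(\epsilon_g/\zeta_A)^{2/3},\epsilon_H/\zeta_A\}$.
\item Under rule (B), let $T_\epsilon$ be the first $k$ for which some trial point $x_k+s$ is $(\epsilon_g,\epsilon_H)$-stationary, and let $\delta_\epsilon=\min\{\delta_0,(\epsilon_g/\zeta_B)^{1/2},\epsilon_H/\zeta_B\}$.
\end{itemize}
Then statements (a)--(c) of Theorem \ref{thm:first} hold with $N_\epsilon=1+\gamma^3\Phi_0/(\Theta\delta_\epsilon^3)$. In particular, for every $p>1/2$ and $\epsilon_g,\epsilon_H\le1$,
\[
\E[T_\epsilon]=O\big(\epsilon_g^{-2}+\epsilon_H^{-3}\big)\ \text{ under (A)},\qquad \E[T_\epsilon]=O\big(\epsilon_g^{-3/2}+\epsilon_H^{-3}\big)\ \text{ under (B)}.
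\]
\end{theorem}
\begin{proof}
Lemmas \ref{lem:dec}, \ref{lem:valid} and \ref{lem:verify} use no property of the models, so they apply here. Choose the threshold with $\delta_\epsilon/\gamma<\bar\delta\le\delta_\epsilon$. By Lemma \ref{lem:second}, every hit produces a point of the required kind. Hence every integer $k\le T_\epsilon$ satisfies $k<T$. Theorem \ref{thm:stack} and Lemma \ref{lem:count} now give (a)--(c), as in the proof of Theorem \ref{thm:first}.
\end{proof}

With rule (A) and $\epsilon_g=\epsilon_H$, this is the rate of \cite[Theorem 4.2]{BCMS} for the same stopping time, with neither the moment assumption nor the problem dependent thresholds.

The first example of Section \ref{sec:examples} applies unchanged. If independent unbiased samples of the function, gradient and Hessian have bounded variance, then $O(1+\delta_k^{-6})$ samples give $p=0.9$. With rule (B) and $\gamma^6<9$, Theorem \ref{thm:stack}(c) shows that an $(\epsilon,\sqrt\epsilon)$-stationary point is generated after $O(\epsilon^{-9/2})$ samples in expectation. The exponents $3/2$ and $9/2$ were obtained in \cite{HST} as almost sure bounds for first order stationarity, with logarithmic factors and subexponential noise, though without Hessian samples.

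\section{Conclusion}

A stochastic trust region method that can undo its steps attains the optimal deterministic orders in the gradient tolerance as soon as its iterations are accurate with probability above one half. The size of the errors on the other iterations is irrelevant, and the threshold does not depend on the problem. STORM has no such threshold.

The price is the storage of the stack. Also, we do not prove that the whole sequence of gradients tends to zero, as is known for STORM under its stronger hypotheses; Theorem \ref{thm:stop} selects a good iterate instead. Finally, Proposition \ref{prop:half} concerns returning a stationary point. We do not know whether merely visiting one within $O(\epsilon^{-2})$ iterations is possible for some $p\le1/2$.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:stop}]
For the analysis, let the iterations and tests continue forever, and let $\tau$ be the index of the first test that calls for stopping. Call test $t$ \emph{reliable} if more than half of its probes are good. By \eqref{eq:azuma}, conditioned on the past and on the chosen index, it is unreliable with probability at most $\rho/(2t^2)$. So all tests are reliable with probability at least $1-\rho$.

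The proof of \eqref{eq:d} applies to any good probe. If a reliable test stops at $x$, then some good probe passed, and so $\|\nabla f(x)\|\le\epsilon'+4\epsilon'/\kappa_{fcd}\le\epsilon$. This proves the claim about the returned point. Conversely, if $\|\nabla f(x)\|\le\epsilon'$, then every good probe at $x$ passes, so a reliable test at $x$ stops.

To bound $\tau$, choose the threshold with $\delta'/\gamma<\bar\delta\le\delta'$. Then $\E[N]\le N_{\epsilon'}$, and every hit $k$ has $\|\nabla f(x_k)\|\le\epsilon'$. The event $A_t=\{Y_{t^2}\ge\mu t^2/8\}$ is determined before test $t$. On this event, test $t$ chooses a hit and is reliable with conditional probability at least $\mu/16$. By Lemma \ref{lem:count}, $A_t$ holds whenever $S_{t^2}\ge\mu t^2/2$ and $N\le\mu t^2/4$. Considering tests $t+1,\dots,2t$ and using \eqref{eq:azuma}, we get
\[
P(\tau>2t)\le P(N>\mu t^2/4)+\sum_{i>t}e^{-\mu^2i^2/8}+(1-\mu/16)^t.
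\]
Now $\E[\tau^2]\le4\sum_{t\ge0}(2t+1)P(\tau>2t)$ and $\sum_{t\ge0}(2t+1)I(N>\mu t^2/4)\le8N/\mu+2$. Hence
\[
\E[\tau^2]\le32N_{\epsilon'}/\mu+c_p,
\]
where $c_p$ depends only on $p$. The method performs $\tau^2$ iterations. It performs at most
\[
\tau\lceil2\mu^{-2}\log(2\tau^2/\rho)\rceil=O\big(\mu^{-2}(\tau^2+\log^2(1/\rho))\big)
\]
probes. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:storm}]
Write $D=\delta_{\max}$, $c=\eta_2D$ and $M=c/(1-\beta)$. For $A>0$ let $f=\psi\circ w$, where
\[
w(y,z)=cy+M\Big(z-\frac D{2\pi}\sin\frac{2\pi z}D\Big),\qquad
\psi(t)=\begin{cases}A/2,&t\le0,\\ A/2+t^2/(2A),&0\le t\le A,\\ t,&t\ge A.\end{cases}
\]
Then $f\ge0$, and $\nabla f=\psi'(w)\nabla w$ is Lipschitz continuous with constant $2\pi M/D+(c^2+4M^2)/A$. Fix $A$ so large that this is at most $7M/D=L$. At points with $z\in D\mathbb Z$ and $w\ge A$ we have $f=cy+Mz$ and $\nabla f=(c,0)$.

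The models are linear, with value $f(x_k)$ at $x_k$, and the steps minimize them exactly. If $\delta_k=D$ and $\nabla f(x_k)=(c,0)$, the model gradient is $g=(0,-c)$. In that case, with probability $1-\beta$ and independently of the past, the estimates are $f_k^0=f(x_k)$ and $f_k^s=f(x_k)-cD$. All other gradients and estimates are exact. The gradient error is at most $\sqrt2\eta_2\delta_k$, and the error in the model value on the trust region is at most $(\sqrt2\eta_2+L/2)\delta_k^2$. So every model is fully linear.

Start at $(y_0,0)$ and follow the run while $w(x_k)\ge A+cD$. An iteration with $\delta_k<D$ takes the step $(-\delta_k,0)$, which is accepted. After $j_{\max}$ iterations the radius is $D$. From then on the run consists of independent cycles, each beginning and ending with radius $D$ and $z\in D\mathbb Z$.
\begin{itemize}
\item With probability $1-\beta$ the step $(0,D)$ is accepted, and $w$ increases by $MD$.
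\item With probability $\beta$ it is rejected. The next step, $(-D/\gamma,0)$, is accepted, and $w$ decreases by $cD/\gamma$.
\end{itemize}
The mean change of $w$ over a cycle is $cD(1-\beta/\gamma)>0$. By the strong law of large numbers, a random walk with these increments has an almost surely finite infimum. Hence, for $y_0$ large enough, $w(x_k)\ge A+cD$ for all $k$ with probability at least $1-\rho$. On that event $\|\nabla f(x_k)\|=c$ for all $k$.
\end{proof}

\end{document}
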